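\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\DEF}[1]{\textsl{#1}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[The Converse of the Graph Minor Structure Theorem]{A Short
  Proof of the Converse of\\ the Graph Minor Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textbf{MSC Classification}: 05C83, 05C10}

\begin{abstract}
  Joret and Wood determined, to within a constant factor, how large a
  complete minor can be in a graph built by clique-sums from surfaces,
  vortices and apex vertices. We give a short proof of their theorem.
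  The upper bound comes from counting intersecting pairs of subtrees
  in a spanning tree of a dual graph, which also lowers the leading
  constant from $48$ to $6$. The lower bound comes from an arrangement
  of lines in the plane, and does not need the map color theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

By the structure theorem of Robertson and Seymour~\cite{RS}, a graph
with no $K_t$-minor can be assembled by clique-sums from graphs that
embed in a surface apart from some vortices and apex vertices, with
all parameters bounded in terms of $t$. Joret and Wood~\cite{JW}
proved a converse that is tight up to a constant factor. The purpose
of this paper is to give a simpler proof of their result.

We keep their notation, which is spelled out in
Section~\ref{sec:Definitions}. The \DEF{Hadwiger number} $\eta(G)$ is
the order of a largest complete minor of $G$. A graph in $\G(g,p,k)$
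consists of a graph on a surface of Euler genus at most $g$ together
with at most $p$ vortices of width at most $k$. Allowing up to $a$
apex vertices gives the class $\G(g,p,k,a)$, whose closure under
clique-sums is $\G(g,p,k,a)^+$.

\begin{theorem}[Joret and Wood~\cite{JW}]
  \label{thm:Main}
  There are constants $c,c'>0$ for which the following holds for all
  integers $g,p,k,a\geq0$. Each $G\in\G(g,p,k,a)^+$ satisfies
  $$\eta(G)\leq a+c(k+1)\sqrt{g+p}+c\enspace.$$
  If $p\geq1$ and $k\geq2$, then some $G\in\G(g,p,k,a)$ satisfies
  $$\eta(G)\geq a+c'k\sqrt{g+p}\enspace.$$
\end{theorem}

The proof in \cite{JW}, which is the only one we know of, gives the
upper bound $a+48(k+1)\sqrt{g+p}+\sqrt{6g}+5$ and the constant
$c'=\frac14$. We obtain $a+6(k+1)\sqrt{g+p}+\sqrt{6g}+4$ and the same
value of $c'$.

For the upper bound, Joret and Wood first contract edges until every
vertex lies in a vortex, and we borrow this step. The bulk of their
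proof comes afterwards: they split vertices to reach maximum degree
$3$, analyze homotopy classes of edges, and run a triple induction
with five cases on a notion of minor that depends on the embedding.
We replace all of this by one count. The dual of a triangulation of
the surface outside the vortices is a tree plus fewer than $g+p$
edges. Deleting these edges cuts the $t$ branch sets of a complete
minor into at most $t+b(g+p)$ subtrees, where $b=3(k+1)$. The number
of intersecting pairs of subtrees is at most $b$ times the number of
subtrees, and it is at least $\binom t2$.

Spanning trees of the dual are a familiar way to bound treewidth on
surfaces; see Eppstein~\cite{Eppstein} and Dujmovi\'c, Morin and
Wood~\cite{DMW}. There the vertices associated with the leftover edges
are added to every bag, at a cost linear in the genus. Cutting the
branch sets at those edges is what yields a square root here. Our
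count is also related to a bound of Fox~\cite{Fox}, that a graph with
$m$ edges has fractional Hadwiger number at most $\sqrt{3m+1}$. In our
setting the cycle rank takes the place of $m$.

For the lower bound, \cite{JW} uses two constructions: one from the map
color theorem when $g\geq p$, and one from grids when $p>g$. We keep
the idea behind the second, that bundles of paths can cross inside a
vortex. Since a handle can merge two such vortices into one, a single
construction then covers all $g$ and $p$.

Section~\ref{sec:Definitions} contains the definitions and two
standard lemmas. We prove the upper bound in
Section~\ref{sec:UpperBound} and the lower bound in
Section~\ref{sec:Constructions}.

\section{Definitions and Preliminaries}
\label{sec:Definitions}

Graphs are finite and simple, while multigraphs may have loops and
parallel edges. A set of vertices is \DEF{connected} if it is non-empty
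and induces a connected subgraph. A \DEF{$K_t$-model} in $G$ consists
of $t$ disjoint connected sets, its \DEF{branch sets}, with an edge
between every two of them. Thus $\eta(G)$ is the largest $t$ for which
$G$ has a $K_t$-model.

Surfaces are compact and connected, and have no boundary unless we say
so. We use only their classification and Euler's formula;
see~\cite{MT}. The latter states that if a multigraph with $n$
vertices and $m$ edges is embedded in a surface of Euler genus $g$
with $f$ faces, all of them open discs, then it is connected and
$n-m+f=2-g$. As a standard consequence, a graph on $n\geq3$ vertices
that embeds in this surface has at most $3(n+g-2)$ edges.

\begin{lemma}
  \label{lem:Surface}
  Every graph $G$ embeddable in a surface of Euler genus at most $g$
  has $\eta(G)\leq\sqrt{6g}+4$.
\end{lemma}

\begin{proof}
  Suppose $t:=\eta(G)\geq4$. Embeddability passes to minors, so
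  $\binom t2\leq3(t+g-2)$. Hence $(t-4)^2\leq(t-3)(t-4)\leq6g$.
\end{proof}

A \DEF{vortex} is a graph $R$ with a cyclically ordered set
$\Omega\subseteq V(R)$, its \DEF{perimeter}. It has \DEF{width} at
most $k$ if there are \DEF{bags} $B_w\subseteq V(R)$ for $w\in\Omega$,
each of size at most $k+1$, such that
\begin{itemize}
\item $w\in B_w$ for all $w\in\Omega$;
\item each edge of $R$ has both ends in some bag; and
\item for each $u\in V(R)$, the set $W_u:=\{w\in\Omega:u\in B_w\}$ is
  a non-empty cyclic interval of $\Omega$.
\end{itemize}

A \DEF{$(g,p,k)$-almost embedding} of $G$ is an expression
$G=G_0\cup G_1\cup\dots\cup G_q$ with $q\leq p$, in which
\begin{itemize}
\item $G_0$ is embedded in a surface $\Sigma$ of Euler genus at most
  $g$;
\item $G_1,\dots,G_q$ are disjoint vortices of width at most $k$, and
  $G_i$ has perimeter $\Omega_i=V(G_i)\cap V(G_0)$; and
\item $\Sigma$ contains disjoint closed discs $D_1,\dots,D_q$ such
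  that $D_i$ meets the drawing of $G_0$ exactly in the vertices of
  $\Omega_i$, which lie on the boundary of $D_i$ in their cyclic
  order.
\end{itemize}
A vortex with empty perimeter has no vertices, so we assume that all
perimeters are non-empty. The graphs with a $(g,p,k)$-almost embedding
form the class $\G(g,p,k)$. A graph is in $\G(g,p,k,a)$ if deleting at
most $a$ vertices, its \DEF{apex} vertices, leaves a graph in
$\G(g,p,k)$.

If $V(G_1)\cap V(G_2)$ is a clique in both $G_1$ and $G_2$, then a
\DEF{clique-sum} of these graphs is $G_1\cup G_2$ with any set of
edges of that clique removed.

\begin{lemma}
  \label{lem:CliqueSum}
  Every clique-sum $G$ of $G_1$ and $G_2$ has
  $\eta(G)\leq\max\{\eta(G_1),\eta(G_2)\}$.
\end{lemma}

\begin{proof}
  Let $Q$ be the common clique, and take a $K_t$-model in $G$. No edge
  joins $V(G_1)\setminus Q$ to $V(G_2)\setminus Q$, so by symmetry we
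  may assume that all branch sets meet $V(G_1)$. Intersect each of
  them with $V(G_1)$. Any connection that is lost, within a branch set
  or between two of them, entered and left $G_2$ through $Q$, and is
  restored by an edge of $Q$. This gives a $K_t$-model in $G_1$.
\end{proof}

\section{Proof of Upper Bound}
\label{sec:UpperBound}

The main task is to bound the Hadwiger number when there are no apex
vertices or clique-sums.

\begin{theorem}
  \label{thm:Upper}
  If $g,p,k\geq0$ and $G\in\G(g,p,k)$, then
  $$\eta(G)\leq6(k+1)\sqrt{g+p}+\sqrt{6g}+4\enspace.$$
\end{theorem}

The first half of Theorem~\ref{thm:Main}, with $c=9$, is then a
consequence of the next statement.

\begin{corollary}
  \label{cor:Upper}
  If $g,p,k,a\geq0$ and $G\in\G(g,p,k,a)^+$, then
  $$\eta(G)\leq a+6(k+1)\sqrt{g+p}+\sqrt{6g}+4\enspace.$$
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:CliqueSum} we may take $G\in\G(g,p,k,a)$. At most
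  $a$ branch sets of a model contain an apex vertex, and
  Theorem~\ref{thm:Upper} bounds the number of the others.
\end{proof}

We use tree decompositions with the tree replaced by an arbitrary
connected multigraph $J$, as in Diestel and K\"uhn~\cite{DK}. A
\DEF{$J$-decomposition} of $G$ assigns a connected set
$X_u\subseteq V(J)$ to each $u\in V(G)$, so that
$X_u\cap X_v\neq\emptyset$ whenever $uv\in E(G)$. It has \DEF{load} at
most $b$ if each vertex of $J$ lies in $X_u$ for at most $b$ vertices
$u$. The \DEF{cycle rank} of $J$ is $|E(J)|-|V(J)|+1$, the number of
edges outside a spanning tree.

\begin{lemma}
  \label{lem:Dual}
  Suppose that a non-empty graph $G$ has a $(g,p,k)$-almost embedding
  in which every vertex belongs to a vortex. Then $G$ has a
  $J$-decomposition of load at most $3(k+1)$, for some connected
  multigraph $J$ of cycle rank at most $g+p-1$.
\end{lemma}

\begin{proof}
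  The $n$ vertices of $G_0$ all lie on the boundaries of
  $D_1,\dots,D_q$, and divide them into $n$ arcs. Add these arcs to
  $G_0$ as \DEF{boundary edges}, allowing loops and parallel edges.
  The interior of each $D_i$ is now a face.

  Triangulate the other faces without adding vertices, as follows.
  Each of them is the interior of a surface with boundary, with a
  vertex on every boundary component. By the classification of
  surfaces, it can be cut into a disc by new edges between these
  vertices. Then add diagonals until each resulting face has a
  boundary walk of length at most $3$. Call these faces \DEF{cells},
  and call the embedded multigraph $H$.

  Let $J$ have the cells as its vertices and, for each non-boundary
  edge of $H$, an edge joining the (possibly equal) cells on its two
  sides. For $W\subseteq V(H)$, let $F(W)$ be the set of cells
  incident with a vertex of $W$, and write $F(w)$ for $F(\{w\})$.
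  Exactly one of the corners at a vertex $w$ lies in a disc $D_i$.
  Turning around $w$ through the other corners traces a walk in $J$
  with vertex set $F(w)$, so $F(w)$ is connected. Every edge of $H$
  has a cell on at least one side, so
  \begin{equation}
    \label{eq:Edge}
    F(v)\cap F(w)\neq\emptyset\quad\text{for each edge $vw$ of $H$.}
  \end{equation}
  Hence $F(W)$ is connected in $J$ whenever $W$ is connected in $H$.
  Taking $W=V(H)$ shows that $J$ is connected. Euler's formula for $H$
  gives
  $$n-\bigl(n+|E(J)|\bigr)+\bigl(|V(J)|+q\bigr)\geq2-g\enspace,$$
  so $J$ has cycle rank at most $g+q-1\leq g+p-1$.

  For $u\in V(G)$, put $X_u:=F(W_u)$, where $W_u$ is the interval of
  perimeter vertices whose bags contain $u$. The boundary edges make
  $W_u$ connected in $H$, so $X_u$ is connected in $J$. Let
  $uv\in E(G)$. If $uv$ is in a vortex, then $W_u$ meets $W_v$, and so
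  $X_u$ meets $X_v$. If $uv$ is in $G_0$, then $u\in W_u$ and
  $v\in W_v$, and $X_u$ meets $X_v$ by \eqref{eq:Edge}. Finally, a
  cell lies in $X_u$ only if $u$ is in the bag of one of its at most
  three vertices. The load is therefore at most $3(k+1)$.
\end{proof}

The square root comes from the next lemma. The way its proof counts
intersecting subtrees is the usual way to count the edges of a chordal
graph.

\begin{lemma}
  \label{lem:Count}
  Let $J$ be a connected multigraph of cycle rank $\rho$. If $G$ has a
  $J$-decomposition of load at most $b$, where $b\geq1$, then
  $\eta(G)\leq2b\sqrt{\rho+1}$.
\end{lemma}

\begin{proof}
  Given a $K_t$-model $S_1,\dots,S_t$ in $G$, let
  $Y_i:=\bigcup_{u\in S_i}X_u$. The sets $Y_1,\dots,Y_t$ are connected
  in $J$ and pairwise intersect. As the branch sets are disjoint, each
  vertex of $J$ lies in at most $b$ of the $Y_i$.

  Fix a rooted spanning tree $T$ of $J$. Call the components of the
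  induced forests $T[Y_1],\dots,T[Y_t]$ \DEF{pieces}, regarding pieces
  with different indices as distinct. Each vertex of $T$ lies in at
  most $b$ pieces. We get $T[Y_i]$ from the connected multigraph
  $J[Y_i]$ by deleting the edges outside $T$, and each deletion adds
  at most one component. Each of the $\rho$ edges outside $T$ lies in
  $J[Y_i]$ for at most $b$ indices $i$. So there are at most $t+b\rho$
  pieces.

  The \DEF{top} of a piece is its vertex nearest the root. If two
  pieces share a vertex $x$, then both tops are on the path from $x$
  to the root, and the top nearer to $x$ lies in both pieces. The top
  of a piece lies in at most $b-1$ other pieces. Hence at most
  $(b-1)(t+b\rho)$ pairs of pieces intersect. On the other hand, for
  all $i<j$ some piece of $Y_i$ intersects some piece of $Y_j$. Thus
  $$\binom t2\leq(b-1)(t+b\rho)\enspace.$$
  It follows that
  $t^2\leq2bt+2b^2\rho\leq\frac12t^2+2b^2+2b^2\rho$, and so
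  $t^2\leq4b^2(\rho+1)$.
\end{proof}

It remains to move every vertex into a vortex, which we do as
in~\cite{JW}.

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
  Fix a $(g,p,k)$-almost embedding of $G$ and a $K_t$-model with
  $t=\eta(G)$. Let $S_1,\dots,S_r$ be the branch sets that meet a
  vortex. The others form a $K_{t-r}$-model in $G_0$, so
  $t-r\leq\sqrt{6g}+4$ by Lemma~\ref{lem:Surface}. We may assume that
  $r\geq1$.

  Delete each vertex that is neither in a vortex nor in
  $S_1\cup\dots\cup S_r$. If some $S_i$ has a vertex outside the
  vortices, then, being connected, it contains adjacent vertices $v$
  and $w$ with $w$ in a vortex and $v$ in none. The edge $vw$ belongs
  to $G_0$ and meets the discs only at $w$. Contract it by sliding $v$
  along it to $w$, and discard duplicate edges. This leaves the
  vortices and their discs unchanged, and preserves the $K_r$-model.

  By repeating this step we reach a graph $G'$ with $\eta(G')\geq r$
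  and with a $(g,p,k)$-almost embedding in which every vertex belongs
  to a vortex. Lemmas~\ref{lem:Dual} and~\ref{lem:Count}, applied to
  $G'$, give $r\leq6(k+1)\sqrt{g+p}$.
\end{proof}

\section{Constructions}
\label{sec:Constructions}

We place a vortex at each crossing of an arrangement of lines, and
then use handles to reduce the number of vortices.

\begin{lemma}
  \label{lem:Lines}
  For all integers $m\geq2$, $\ell\geq1$ and $0\leq h<\binom m2$, some
  graph in $\G\bigl(2h,\binom m2-h,2\ell\bigr)$ has a
  $K_{m\ell}$-minor.
\end{lemma}

\begin{proof}
  Take $m$ lines in the plane, no two parallel and no three
  concurrent. Center a closed round disc at each of the $\binom m2$
  crossings, so small that the discs are disjoint and each meets only
  two lines. Replace each line by $\ell$ parallel copies, called
  \DEF{strands}. Take the copies so close to the original that they
  cross the same discs and miss the others, and that strands cross
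  each other only in the interiors of discs. Then $2\ell$ strands pass
  through each disc, and every two strands, parallel or not, pass
  through a common disc.

  The vertices of $G_0$ are the points where a strand meets the
  boundary of a disc. Its edges are the segments of strands between
  consecutive discs. Thus $G_0$ is embedded in the plane, and hence in
  the sphere. For each disc $D$, add a clique $Q_D$ of $2\ell$ new
  vertices, one for each strand through $D$, and join each of them to
  the two points where its strand meets the boundary of $D$. Let $G$
  be the resulting graph. The vertices belonging to one strand form a
  path in $G$. These $m\ell$ paths are disjoint, and every two are
  joined by an edge of some $Q_D$. So $G$ has a $K_{m\ell}$-minor.

  The edges added at $D$ form a vortex of width at most $2\ell$, with
  bags $B_w:=Q_D\cup\{w\}$ for the vertices $w$ on the boundary of
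  $D$. This proves the lemma for $h=0$.

  For $h\geq1$ we keep $G$ and change the surface. Choose $h+1$ of the
  discs, say $D_0,\dots,D_h$, and on the boundary of each choose a
  closed arc with no vertex on it, its \DEF{gap}. For $i=1,\dots,h$,
  attach a handle with one foot just outside the gap of $D_{i-1}$ and
  the other just outside the gap of $D_i$, and join these two gaps by
  a narrow band running over the handle. Since $G_0$ misses a
  neighborhood of each gap, this can be done away from $G_0$, with
  disjoint bands that meet the discs only at their ends. The new
  surface has Euler genus $2h$.

  The discs $D_0,\dots,D_h$ and the bands form a chain, so their union
  is a closed disc $D^*$. The part of the boundary of $D_i$ outside
  its gap is an arc of the boundary of $D^*$. Hence the vertices on
  the boundary of $D_i$ are consecutive around $D^*$. The same bags
  therefore show that the union of these $h+1$ vortices is one vortex
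  of width at most $2\ell$, with disc $D^*$. This leaves
  $\binom m2-h$ vortices.
\end{proof}

\begin{theorem}
  \label{thm:Lower}
  If $g,a\geq0$, $p\geq1$ and $k\geq2$, then some $G\in\G(g,p,k,a)$
  satisfies $\eta(G)\geq a+\frac14k\sqrt{g+p}$.
\end{theorem}

\begin{proof}
  Let $\ell:=\floor{k/2}\geq k/3$, and let $m$ be the largest integer
  with $\binom m2\leq p+\floor{g/2}$. Then $m\geq2$, and by maximality
  $$\tfrac32m^2\geq m(m+1)\geq2\bigl(p+\floor{g/2}+1\bigr)>g+p\enspace.$$
  Let $h:=\max\{0,\binom m2-p\}$, so that $h<\binom m2$, $2h\leq g$
  and $\binom m2-h\leq p$. Lemma~\ref{lem:Lines} gives a graph in
  $\G(g,p,k)$ with Hadwiger number at least
  $$m\ell\geq\sqrt{\tfrac2{27}}\,k\sqrt{g+p}\geq\tfrac14k\sqrt{g+p}\enspace.$$
  Add $a$ apex vertices, each adjacent to all other vertices. Each of
  them is a further branch set.
\end{proof}

With Corollary~\ref{cor:Upper}, this establishes
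Theorem~\ref{thm:Main} for $c=9$ and $c'=\frac14$.

\end{document}
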